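\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rp}{\rho_\perp}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the asymptotic distribution of the sample spectral coherence maximized over all frequencies, in arbitrarily high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
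\maketitle

\begin{abstract}
The largest smoothed-periodogram coherence among $M$ independent complex Gaussian time series of length $N$ is known to be asymptotically Gumbel when the smoothing windows do not overlap and $M$ is proportional to the smoothing span $B$. We prove a Gumbel limit for the maximum over all Fourier frequencies and for the supremum over $[0,1]$. No upper bound on $M$ is needed if $B=o(N^{2/3})$, and $\log M=o(N^2/B^2)$ suffices for spans that are larger powers of $N$. The centering is explicit, and it changes form when $\log M$ is of order $B/\log B$ and of order $B$. For real or complex linear processes with $p>2$ moments, the limit persists up to $M=(N/\sqrt B)^{p/2-1}$, within a logarithmic factor, and this exponent is optimal.
\end{abstract}

\section{Introduction}

\subsection{The addressed problem and the results}

Let $(y_{m,n})_{n\in\Z}$, $1\le m\le M$, be independent zero-mean stationary time series, observed for $1\le n\le N$. Given an even smoothing span $B$, put $K=B+1$ and
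\[
\xi_m(\nu)=\frac1{\sqrt N}\sum_{n=1}^N y_{m,n}e^{-2\ii\pi(n-1)\nu},\qquad
\hat s_{ij}(\nu)=\frac1K\sum_{|b|\le B/2}\xi_i\Big(\nu+\frac bN\Big)\overline{\xi_j\Big(\nu+\frac bN\Big)}.
\]
The sample spectral coherence is $\hat c_{ij}=\hat s_{ij}/(\hat s_{ii}\hat s_{jj})^{1/2}$. We study its maximum over $i<j$ and over one of the three frequency sets
\[
\Gcal=\{kK/N:0\le k\le N/K\},\qquad \Fcal=\{k/N:0\le k<N\},\qquad [0,1].
\]
Write
\[
L=\log\frac{M(M-1)}2+\log\frac NK,
\]
and let $\mathsf G$ have the Gumbel distribution function $\exp(-e^{-t})$. Loubaton, Rosuel and Vallet \cite{LRV} considered complex Gaussian series with $B\asymp N^\gamma$, $0<\gamma<1$, and $M/B\to c\in(0,\infty)$. They proved that
\begin{equation}\label{eq:LRV}
K\max_{i<j}\max_{\nu\in\Gcal}|\hat c_{ij}(\nu)|^2-L\ \Rightarrow\ \mathsf G .
\end{equation}
This paper lifts the restrictions on the frequencies, on the dimension and on the distribution. In the regime of \cite{LRV}, our results give
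\begin{equation}\label{eq:simple}
K\max_{i<j}\sup_{\nu\in[0,1]}|\hat c_{ij}(\nu)|^2-L-\log(2L)\ \Rightarrow\ \mathsf G .
\end{equation}
Theorem~\ref{th:gauss} finds the limit for Gaussian series, on each of the three frequency sets, in a range that includes exponential and super-exponential growth of $M$. Theorem~\ref{th:moments} extends \eqref{eq:LRV} and \eqref{eq:simple} to linear processes and determines how many moments are required. When $M\asymp B\asymp N^\gamma$, the critical number is $(4+2\gamma)/(2-\gamma)$.

\subsection{Motivation}

Independence forces the coherence to vanish at every frequency, whereas $\Gcal$ retains one Fourier frequency out of $K$. A dependence confined to a band of width $K/N$ may fall halfway between two points of $\Gcal$. It then fills half of each window, and its squared coherence is divided by roughly four. Sliding the window avoids this loss, but it makes neighbouring statistics strongly dependent, so that their exceedances come in clusters. The main task is to compute the effect of this clustering. In addition, $B$ is normally chosen for spectral resolution, so a limit theorem should not tie it to the number of series.

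\subsection{On the literature}

For extremes of spectral estimates in fixed dimension, see Woodroofe and Van Ness \cite{WV}, Davis and Mikosch \cite{DM} and Wu and Zaffaroni \cite{WZ}. In growing dimension the closest work is \cite{LRV}. Its authors later studied linear spectral statistics of the coherence matrix \cite{LRV2}.

Krampe and Paparoditis \cite{KP} treat coherences and partial coherences of real non-Gaussian series of polynomial dimension, again on a grid whose spacing is of the order of the bandwidth. Chang, Jiang, McElroy and Shao \cite{CJMS} allow a continuum of frequencies. They also allow dependence between the components, which we do not. They obtain a Gaussian approximation and a bootstrap for a lag-window estimate, not a limit law. They assume sub-Gaussian marginals, a truncation lag $o(N^{1/9})$ (which corresponds to $B\gg N^{8/9}$) and at most $\exp(o(N^{1/18}))$ pairs. They note that the earlier Gumbel limits depend on the sparsity of the grid. To our knowledge, no limit law for the high-dimensional maximum was known on $\Fcal$ or on $[0,1]$.

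For independent observations, the largest sample correlation was studied by Jiang \cite{J}, and under weak moment conditions by Liu, Lin and Shao \cite{LLS}. Cai and Jiang \cite{CJ} covered every growth rate of the dimension for spherical data. We take from them the transform $\log(1-|\hat c|^2)$ and the use of pairwise independence.

The other general methods are also borrowed. Poisson approximation \cite{AGG} is used as in \cite{J,LRV}. Discretizing at the scale of a cluster is the method of Pickands \cite{Pic,Pit}, and random walk constants are familiar in scan statistics \cite{S,KW}. Lindeberg's method for a smoothed maximum comes from \cite{Ch,CCK}, and its randomized form from \cite{KY,DZ}.

\section{Main results}

\subsection{Assumptions}

Let $r_m(k)=\E[y_{m,n+k}\overline{y_{m,n}}]$ and $s_m(\nu)=\sum_kr_m(k)e^{-2\ii\pi k\nu}$. The first two assumptions are the conditions on the series in \cite{LRV}.

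\begin{assumption}[Time series]\label{as:gauss}
The series are independent, stationary, zero-mean and circularly symmetric complex Gaussian.
\end{assumption}

\begin{assumption}[Memory and spectrum]\label{as:memory}
$\sup_m\sum_k(1+|k|)|r_m(k)|<\infty$ and $\inf_{m,\nu}s_m(\nu)>0$.
\end{assumption}

\begin{assumption}[Asymptotic regime]\label{as:regime}
As $N\to\infty$, we have $M\ge2$, $B\to\infty$, $B/N\to0$ and
\begin{equation}\label{eq:bias}
\min(L,B)\,B^2/N^2\to0 .
\end{equation}
Moreover, either $M\to\infty$ or $L\log B=o(B)$.
\end{assumption}

If $B=o(N^{2/3})$, then \eqref{eq:bias} holds whatever $M$ is. For non-Gaussian series, Assumption~\ref{as:gauss} is replaced by the following.

\begin{assumption}[Linear processes]\label{as:linear}
We have $y_{m,n}=\sum_{k\in\Z}a_{m,k}\epsilon_{m,n-k}$ with $\sup_m\sum_k(1+|k|)|a_{m,k}|<\infty$. The $\epsilon_{m,n}$ are independent and centered, with $\E|\epsilon_{m,n}|^2=1$ and $\sup_{m,n}\E|\epsilon_{m,n}|^p<\infty$ for some $p>2$. Either all $\E\epsilon_{m,n}^2$ vanish (complex case), or all $a_{m,k}$ and $\epsilon_{m,n}$ are real (real case).
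\end{assumption}

\paragraph{Notations.}
$C$ denotes a positive constant independent of $N$, and $a\lesssim b$ means $a\le Cb$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. For a projection $P$ we put $P^\perp=I-P$. We write $U=O_q(a)$ if, for each fixed $q$, $(\E|U|^q)^{1/q}\le C_qa$ for large $N$. A \emph{standard} vector is a circular Gaussian vector with identity covariance on the space in question. $\Phi$ is the standard normal distribution function.

\subsection{Statement of the results}

Define
\[
T_{ij}(\nu)=-B\log\big(1-|\hat c_{ij}(\nu)|^2\big).
\]
The clustering of exceedances is described by the two functions
\[
\theta(\rho)=\left(\frac{\rho\big(\rho+\sqrt{\rho^2+8}\big)}{2(1+\rho)}\right)^2,\qquad
H(\sigma)=e^{-\sigma^2/2}+\sqrt{2\pi}\,\sigma\,\Phi(\sigma).
\]
For $u>0$ put $\rho(u)=(1-e^{-u/B})^{1/2}$ and $\sigma(u)=\pi^{-1}\big(2(e^{u/B}-1)\log K\big)^{1/2}$, and let
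\[
\Lambda_\Gcal(u)=\frac NK,\qquad \Lambda_\Fcal(u)=N\theta(\rho(u)),\qquad \Lambda_{[0,1]}(u)=N\theta(\rho(u))H(\sigma(u)).
\]

\begin{theorem}\label{th:gauss}
Let $\Scal$ be $\Gcal$, $\Fcal$ or $[0,1]$, and let $u_N$ be the largest solution of
\[
\frac{M(M-1)}2\,\Lambda_\Scal(u)\,e^{-u}=1 .
\]
Under Assumptions~\ref{as:gauss}--\ref{as:regime},
\[
\max_{i<j}\sup_{\nu\in\Scal}T_{ij}(\nu)-u_N\ \Rightarrow\ \mathsf G .
\]
The same holds for $\Scal\cap J$, with $\Lambda_\Scal$ replaced by $|J|\Lambda_\Scal$, if $J=J_N\subset[0,1]$ is an interval whose length $|J|$ is bounded away from zero.
\end{theorem}

\begin{remark}\label{rk:explicit}
On $\Gcal$ we have $u_N=L$. On the other two sets, $u_N$ is as follows, up to $o(1)$.
\begin{itemize}
\item If $L=o(B)$, then $u_N=L+\log(2L)$ on $\Fcal$. On $[0,1]$ one adds $\log H\big(\pi^{-1}\sqrt{2L\log B/B}\big)$. The two centerings therefore agree exactly when $L\log B=o(B)$.
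\item If $L/B\to\beta\in(0,\infty)$, then $u_N=L+\log\big(K\theta(\sqrt{1-e^{-\beta}})\big)$ on $\Fcal$. On $[0,1]$ one adds $\frac12\log\big(\frac4\pi(e^\beta-1)\log B\big)$.
\item If $L/B\to\infty$, then $u_N=L+\log K$ on $\Fcal$. On $[0,1]$, $u_N=\frac{2B}{2B-1}\big(L+\log K+\frac12\log(\frac4\pi\log B)\big)$.
\end{itemize}
If $L^2=o(B)$, then $T_{ij}$ can be replaced by $K|\hat c_{ij}|^2$. This gives \eqref{eq:LRV} and \eqref{eq:simple}.
\end{remark}

\begin{theorem}\label{th:moments}
Let Assumptions~\ref{as:memory} and \ref{as:linear} hold, and let $N^{\gamma_0}\le B\le N^{1-\gamma_0}$ for some $\gamma_0>0$. Take $J=[0,1]$ in the complex case and $J=[K/N,1/2-K/N]$ in the real case. Put $u_N=L+\log|J|$ if $\Scal=\Gcal$, and $u_N=L+\log(2L|J|)$ if $\Scal=\Fcal$ or $[0,1]$.
\begin{enumerate}
\item[(i)] There is a constant $C_p$ such that, if $2\le M\le(N/\sqrt B)^{p/2-1}(\log N)^{-C_p}$, then
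\[
K\max_{i<j}\sup_{\nu\in\Scal\cap J}|\hat c_{ij}(\nu)|^2-u_N\ \Rightarrow\ \mathsf G .
\]
\item[(ii)] In both cases and for each $p>2$, there are i.i.d.\ white noises satisfying the assumptions for which this convergence fails whenever $(N/\sqrt B)^{p/2-1}(\log N)^{p+3}\le M\le N^C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some questions are left open. Bounded $B$ is not treated, and bounded $M$ is treated only when $L\log B=o(B)$. Condition \eqref{eq:bias} makes the variation of the spectra across a window negligible, but we do not prove that it is necessary. The two parts of Theorem~\ref{th:moments} are separated by a power of $\log N$.
\end{remark}

\section{Application to testing}

Let $q_{1-\alpha}=-\log(-\log(1-\alpha))$. By Theorem~\ref{th:gauss}, the test that rejects independence when
\[
\max_{i<j}\sup_{\nu\in\Scal}T_{ij}(\nu)>u_N+q_{1-\alpha}
\]
has asymptotic level $\alpha$. Its threshold depends only on $(N,M,B)$. For real data covered by Theorem~\ref{th:moments}(i), one rejects when $K\max_{i<j}\sup_{\nu\in J}|\hat c_{ij}(\nu)|^2>L+\log L+q_{1-\alpha}$.

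In the regime of \cite{LRV}, scanning every frequency raises the threshold by $\log(2L)$, which is small compared with $L$. The correction cannot be omitted, since without it the level tends to one. These statements are asymptotic, and we claim no rate of convergence.

\section{Proof of Theorem \ref{th:gauss}}

\subsection{General approach}

We measure frequency by $x=N\nu\in\mathbb R/N\Z$ and write $T_{ij}(x)$, $s_m(x)$ and so on. Distances between frequencies are taken modulo $N$. Let $y_m\in\mathbb C^N$ be the observed vector and $R_m$ its covariance matrix. The eigenvalues of $R_m$ lie in $[1/C,C]$. Put
\[
e_x=N^{-1/2}\big(e^{2\ii\pi(n-1)x/N}\big)_{n\le N},\qquad P_x=\sum_{|b|\le B/2}e_{x+b}e_{x+b}^* .
\]
For each $x$, the vectors $e_{x+k}$, $k\in\Z/N\Z$, form an orthonormal basis. Thus $P_x$ is a projection of rank $K$, and $|\hat c_{ij}(x)|=|y_i^*P_xy_j|/(|P_xy_i||P_xy_j|)$.

Fix $t$ and set
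\[
u=u_N+t,\quad \rho=\rho(u),\quad \rp=\sqrt{1-\rho^2},\quad \mu=\rho/\rp,\quad \sigma=\sigma(u)=\frac\mu\pi\sqrt{2\log K}.
\]
We have $\theta(\rho)\asymp\rho^2\asymp\min(1,u/K)$, $H(\sigma)\asymp1+\sigma$ and $\sigma^2\lesssim ue^{u/B}$. It follows that $u_N$ exists for large $N$, that $u_N\sim L$, and that $K\rho^2\to\infty$. Replacing $u_N$ by $u$ multiplies $\rho$ and $\sigma$ by $1+o(1)$, so
\begin{equation}\label{eq:norm}
\tfrac12M(M-1)\,|J|\,\Lambda_\Scal(u)\,e^{-u}\to e^{-t}.
\end{equation}
By passing to subsequences, we may assume that $\rho\to\rho_0\in[0,1]$, that $\sigma\to\sigma_0\in[0,\infty]$, and that $M$ is constant or tends to infinity. Put $\omega=K/N+N^{-1/2}$. Assumption~\ref{as:regime} leaves two cases:
\begin{itemize}
\item if $\rho_0=0$, then $u=o(K)$ and $u\omega^2\to0$;
\item if $\rho_0>0$, then $K\omega^2\to0$, $\sigma_0=\infty$ and $M\to\infty$.
\end{itemize}

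We first replace $\Scal\cap J$ by a finite net $\Ncal$. For $\Scal=\Gcal$, take $\Ncal=N(\Gcal\cap J)$. Otherwise fix a small $\eps>0$ and put
\[
d=\begin{cases}\lfloor\eps/\rho^2\rfloor&\text{if }\rho_0=0,\\ 1&\text{if }\rho_0>0,\end{cases}\qquad
h=\begin{cases}1&\text{if }\Scal=\Fcal,\\ \lceil\sigma/\eps\rceil&\text{if }\Scal=[0,1].\end{cases}
\]
Call the intervals $[dk,d(k+1))$ \emph{cells}. Let $\Ncal$ consist of the points $dk+m/h$, $0\le m<h$, of the cells contained in $NJ$. Then $|\Ncal|\sim|J|Nh/d$, and by \eqref{eq:norm}
\begin{equation}\label{eq:count}
M^2|\Ncal|\,e^{-u}\lesssim\eps^{-2}.
\end{equation}

\begin{proposition}[Gumbel limit on the net]\label{pr:net}
\[
\lim_{\eps\to0}\limsup_N\Big|\Prob\Big(\max_{i<j}\max_{x\in\Ncal}T_{ij}(x)\le u\Big)-e^{-e^{-t}}\Big|=0 .
\]
\end{proposition}

\begin{proposition}[Discretization error]\label{pr:disc}
For $0<\eta\le1$,
\[
\limsup_N\Prob\Big(\max_{i<j}\sup_{x\in N(\Scal\cap J)}T_{ij}(x)>u+\eta,\ \max_{i<j}\max_{x\in\Ncal}T_{ij}(x)\le u\Big)\le C\eps^2\eta^{-8}.
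\]
\end{proposition}

Let $F_N$ be the distribution function of the centered maximum in Theorem~\ref{th:gauss}. Letting $\eps\to0$ in the two propositions gives $\limsup F_N(t)\le e^{-e^{-t}}\le\liminf F_N(t+\eta)$. Since $t$ and $\eta$ are arbitrary, the theorem follows.

\subsection{Local estimates}

The natural distance between two windows is
\[
\kappa(\tau)=\|P_{x+\tau}-P_x\|_F,\qquad \delta(\tau)=\mu^2\kappa(\tau)^2 .
\]
Neither quantity depends on $x$. We write $\tau=l+f$ with $l\in\Z$, $|l|\le N/2$ and $-1/2<f\le1/2$. The next lemma is proved in Appendix~\ref{ap:prelim}.

\begin{lemma}\label{le:proj}
\begin{enumerate}
\item[(a)] $\kappa(\tau)^2\asymp\min(|l|,K)+f^2\log K$ and $\kappa(f)^2=\frac4{\pi^2}\sin^2(\pi f)(\log K+O(1))$. Also $\|P_{x+f}-P_x\|\le4\pi|f|$.
\item[(b)] Let $Q$ project onto $m\le K$ consecutive vectors $e_{x+k}$, and let $Q_f$ project onto the corresponding $e_{x+k+f}$. Then $\|Q_f-Q\|_F^2=2\tr(Q^\perp Q_f)\lesssim f^2\log(2+m)$.
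\item[(c)] Let $Q$ project onto vectors $e_{x+k}$ whose indices are at distance at least $K/2$ from all $x+\tau+b$, $|b|\le B/2$. Then $\|P_{x+\tau}Q\|_F\lesssim|f|$. If $x,x'$ are at distance at least $AK$, $A\ge2$, then $\|P_xP_{x'}\|_F\lesssim1/A$.
\item[(d)] $|(R_m-s_m(x)I)e_{x'}|\lesssim|x-x'|/N+N^{-1/2}$.
\end{enumerate}
\end{lemma}

The chaining argument rests on the following bound, for $v\in[u,u+1]$, $0<\eta\le1$ and $\delta(\tau)\le1$:
\begin{equation}\label{eq:incr}
\Prob\big(T_{ij}(x)>v+\eta,\ T_{ij}(x+\tau)\le v\big)\lesssim e^{-u}\,\delta(\tau)^4\eta^{-8}.
\end{equation}
Write $y_m=R_m^{1/2}g_m$ with $g_m$ standard, and let $T^\circ_{ij}$ be the statistic computed from the $g_m$. The next two propositions hold uniformly in the pairs and frequencies. They are proved in Appendices~\ref{ap:white} and \ref{ap:local}.

\begin{proposition}[Comparison with white noise]\label{pr:white}
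Suppose that $\rho_0=0$. Then \eqref{eq:incr} holds, and the symmetric difference of $\{T_{ij}(x)>u\}$ and $\{T^\circ_{ij}(x)>u\}$ has probability $o(e^{-u})$.
\end{proposition}

The \emph{working model} is the white model $y_m=g_m$ if $\rho_0=0$, and the original model if $\rho_0>0$. Put
\[
V_{ij}(x)=|P_xy_j|^2\big(1-e^{-(T_{ij}(x)-u)/B}\big),
\]
which is positive exactly when $T_{ij}(x)>u$. Fix a large constant $A$. For $x\in\Ncal$, let $I_{ij}(x)=1$ if $V_{ij}(x)>0$ and $x$ maximizes $V_{ij}$ among the points of $\Ncal$ within distance $AK$ of $x$. Otherwise let $I_{ij}(x)=0$. Ties are broken by a fixed ordering of $\Ncal$.

\begin{proposition}[Structure of the exceedances]\label{pr:local}
In the working model:
\begin{enumerate}
\item[(a)] $\Prob(T_{ij}(x)>u)\sim e^{-u}$, and \eqref{eq:incr} holds;
\item[(b)] $\Prob(T_{ij}(x)>u,\,T_{i'j'}(x')>u)\lesssim e^{-2u}$ if $(i,j)\ne(i',j')$, or if $x,x'$ are at distance more than $AK$;
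\item[(c)] for $x\in\Ncal$ at distance more than $2AK$ from the endpoints of $NJ$,
\[
\lim_{\eps\to0}\limsup_N\sup_{i,j,x}\left|\frac{|\Ncal|\,\E I_{ij}(x)}{|J|\,\Lambda_\Scal(u)e^{-u}}-1\right|=0 .
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{pr:net}}

We use the following form of \cite[Theorem 1]{AGG}.

\begin{lemma}\label{le:AGG}
Let $(I_\alpha)$ be a finite family of Bernoulli variables. Suppose that each $I_\alpha$ is independent of $(I_\beta)_{\beta\notin\mathcal B_\alpha}$, where $\alpha\in\mathcal B_\alpha$. Then
\[
\Big|\Prob\Big(\sum I_\alpha=0\Big)-e^{-\sum\E I_\alpha}\Big|\le\sum_\alpha\sum_{\beta\in\mathcal B_\alpha}\E I_\alpha\E I_\beta+\sum_\alpha\sum_{\beta\in\mathcal B_\alpha\setminus\{\alpha\}}\E[I_\alpha I_\beta].
\]
\end{lemma}

By Proposition~\ref{pr:white} and \eqref{eq:count}, it suffices to consider the working model. The maximum over the net is at most $u$ exactly when all $I_\alpha$, $\alpha=(i,j,x)$, vanish. The points excluded in Proposition~\ref{pr:local}(c) form a fraction $O(K/N)$ of $\Ncal$. Hence (a), (c) and \eqref{eq:norm} show that $\sum\E I_\alpha\to e^{-t}$ as $N\to\infty$ and then $\eps\to0$.

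Two indicators of the same pair within distance $AK$ cannot both equal one. So (b) gives $\E[I_\alpha I_\beta]\lesssim e^{-2u}$ for all $\alpha\ne\beta$. By \eqref{eq:count}, the error in Lemma~\ref{le:AGG} is at most $C\eps^{-4}$ times the largest fraction of indices lying in one set $\mathcal B_\alpha$.

If $M\to\infty$, let $\mathcal B_\alpha$ contain the indices that share a series with $\alpha$. The fraction is then $O(1/M)$. If $M$ is constant, then $\rho_0=\sigma_0=0$, so the model is white and $\Ncal\subset\Z$. The Fourier coefficients $e_k^*g_m$ are independent, and we let $\mathcal B_\alpha$ contain the indices whose frequency is within $(2A+1)K$ of $x$. The fraction is then $O(K/N)$. In both cases the error tends to zero. \qed

\subsection{Proof of Proposition \ref{pr:disc}}

There is nothing to prove for $\Gcal$. Otherwise fix a pair and a cell $[dk,d(k+1))$. For $n\ge0$, call $dk+l+f$ a point of level $n$ if
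\[
l\in\{\lfloor md2^{-n}\rfloor:0\le m<2^n\},\qquad f\in(h2^n)^{-1}\Z\cap[0,1).
\]
For $\Scal=\Fcal$ we keep only $f=0$. The levels are nested, and level $n$ has at most $h4^n$ points. Their union is dense in the part of $N\Scal$ lying in the cell. This suffices because $|\hat c_{ij}|$ is almost surely continuous: the smooth complex Gaussian function $x\mapsto e_x^*y_m$ has no real zero.

Each point of level $n\ge1$ has a parent of level $n-1$ with $|\Delta f|\le(h2^n)^{-1}$ and $|\Delta l|\le3d2^{-n}$. We take $\Delta l=0$ once $2^{n-1}\ge d$. By Lemma~\ref{le:proj}(a), a point and its parent satisfy
\[
\delta\lesssim\mu^2|\Delta l|+\sigma^2(\Delta f)^2\lesssim\eps2^{-n}.
\]
Put $\eta_n=\eta/(2n^2)$ and $v_n=u+\eta_1+\dots+\eta_n$. Suppose that $T_{ij}\le u$ at level $0$ and that $T_{ij}>u+\eta$ at some point of some level. Then, for some $n\ge1$, a point of level $n$ exceeds $v_n$ while its parent does not exceed $v_{n-1}$. By \eqref{eq:incr}, this has probability at most
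\[
C\sum_{n\ge1}h4^ne^{-u}(\eps2^{-n})^4\eta_n^{-8}\lesssim he^{-u}\eps^4\eta^{-8}.
\]
Summing over the pairs and the cells contained in $NJ$, and using \eqref{eq:count}, gives $C\eps^2\eta^{-8}$. At most two further cells meet $NJ$. Including their points of level $0$, they contribute $O(M^2he^{-u}\eta^{-8})=o(1)$. \qed

\section{Proof of Theorem \ref{th:moments}}

\subsection{General approach}

In this section $L\asymp\log N$, and $c>0$ is a small constant that may change from line to line. Put $w_{is}=\sum_{n=1}^N|a_{i,n-s}|$, so that $w_{is}\lesssim1$ and $\sum_sw_{is}\lesssim N$. The following two lemmas are proved in Appendix~\ref{ap:moments}.

\begin{lemma}\label{le:denom}
If $M\le N^{p/2-1-c_0}$ for some $c_0>0$, then
$\max_i\sup_x\big||P_xy_i|^2/(Ks_i(x))-1\big|=O_P(N^{-c})$.
\end{lemma}

\begin{lemma}\label{le:max}
Let $X_s$ be independent centered variables with uniformly bounded $p$-th moments. Let $(b_{\alpha s})$ be deterministic, with $\alpha$ in a set of size at most $N^C$. Then
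\[
\Big\|\max_\alpha\Big|\sum_sb_{\alpha s}X_s\Big|\Big\|_{L^p}\lesssim\log N\,\bigg[\max_\alpha\Big(\sum_s|b_{\alpha s}|^2\Big)^{1/2}+\Big(\sum_s\max_\alpha|b_{\alpha s}|^p\Big)^{1/p}\bigg].
\]
\end{lemma}

In part (i) we have $MN^{1-p/2}\le B^{-(p-2)/4}$, so Lemma~\ref{le:denom} applies. It therefore suffices to prove $Z_N^2-u_N\Rightarrow\mathsf G$, where $Z_N$ is the supremum of
\[
Q_\alpha=\frac{\Re(e^{\ii\varphi}y_j^*P_xy_i)}{\sqrt{Ks_i(x)s_j(x)}},\qquad\alpha=(i,j,x,\varphi),\quad i<j,\quad x\in N(\Scal\cap J),\quad\varphi\in[0,2\pi].
\]
For circular Gaussian innovations, this follows from Theorem~\ref{th:gauss}, Remark~\ref{rk:explicit} and the same lemma. Each $Q_\alpha$ is Lipschitz in $(x,\varphi)$ with constant $C|y_i||y_j|$, and $\E\sum_i|y_i|^2\lesssim MN$. We may thus restrict $\alpha$ to a set of size $N^C$, at the cost of an error $O_P(1/N)$.

\subsection{Replacing the innovations}

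We compare the innovations with Gaussian ones, circular or real according to the case. The bounds below do not depend on the number of innovations, so we may argue with finitely many and pass to the limit.

Let $\beta=(\log N)^2$, and let $\psi$ be a smooth decreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $z\in\mathbb R$ put
\[
\Psi=\psi\Big(\log\sum_\alpha e^{\beta(Q_\alpha-z)}\Big),\qquad\pi_\alpha=\frac{e^{\beta Q_\alpha}}{\sum_{\alpha'}e^{\beta Q_{\alpha'}}}.
\]
Then $\Psi$ lies between the indicators of $\{\max Q_\alpha\le z-C/\log N\}$ and $\{\max Q_\alpha\le z+C/\log N\}$. As $\sqrt{u_N}/\log N\to0$, it suffices to show that the replacement changes $\E\Psi$ by $o(1)$.

Independently for each $(i,s)$, let $X_{is}$ equal $\epsilon_{is}$ with probability $\lambda$ and be Gaussian otherwise. Then $\partial_\lambda\E\Psi$ is the sum over $(i,s)$ of the change in $\E\Psi$ caused by switching the law of that single entry.

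As a function of the value $\zeta$ of this entry, $Q_\alpha=Q_\alpha^0+\Re(\zeta q_{\alpha,is})$, because $i\ne j$ in every form. Put $\Delta_{is}=\max_\alpha|q_{\alpha,is}|$, and let $\pi_\alpha^0$ be the weights at $\zeta=0$. These quantities are independent of $X_{is}$. For $k\le3$, the $k$-th derivatives of $\Psi$ in $\zeta$ are bounded by $C\sum_\alpha\pi_\alpha|\beta q_{\alpha,is}|^k$. Moreover $\pi_\alpha/\pi_\alpha^0\in[e^{-2},e^2]$ when $\beta|\zeta|\Delta_{is}\le1$.

Let $p'=\min(p,3)$. Distinguishing whether $\beta|\zeta|\Delta_{is}\le1$, we see that the remainder in the second-order Taylor expansion at $0$ is at most
\[
C(\beta|\zeta|\Delta_{is})^p+C\sum_\alpha\pi_\alpha^0|\beta\zeta q_{\alpha,is}|^{p'}.
\]
The terms of order at most two have the same expectation under both laws.

Take $b=(\log N)^{-(2p'+3)/(p'-2)}$, so that $\beta b\le1/2$. On $\{\Delta_{is}>b\}$ we have $(\beta\Delta_{is})^{p'}\le(\Delta_{is}/b)^p$. On $\{\Delta_{is}\le b\}$ we use $|q_{\alpha,is}|^{p'}\le b^{p'-2}|q_{\alpha,is}|^2$. There we also have $\pi_\alpha^0\le e^2\pi_\alpha$ on the independent event $\{|X_{is}|\le2\}$, whose probability is at least $3/4$. The weights $\pi_\alpha$ do not depend on the choice of $(i,s)$, and they sum to one. Therefore
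\begin{equation}\label{eq:lind}
|\partial_\lambda\E\Psi|\lesssim b^{-p}\sum_{i,s}\E\Delta_{is}^p+\beta^{p'}b^{p'-2}\,\E\max_\alpha\sum_{i,s}|q_{\alpha,is}|^2 .
\end{equation}

By Young's inequality, the last maximum is at most $C\max_{j,x}|P_xy_j|^2/K$. This is at most $C\max|e_{x'}^*y_j|^2$, the maximum being over $j$ and polynomially many $x'$. By Lemma~\ref{le:max}, its expectation is at most $C(\log N)^2(1+MN^{1-p/2})^{2/p}$. So the second term of \eqref{eq:lind} is $O(1/\log N)$.

For the first term, note that
\[
\Delta_{is}\lesssim K^{-1/2}\sum_{n=1}^N|a_{i,n-s}|\max_{j,x}|(P_xy_j)_n| .
\]
The moduli of the entries of $P_x$ do not depend on $x$. They are at most $K/N$, and their squares sum to $K/N$ along each row. Lemma~\ref{le:max} and Young's inequality give
\[
\E\max_{j,x}|(P_xy_j)_n|^p\lesssim(\log N)^p\big[(K/N)^{p/2}+M(K/N)^{p-1}\big].
\]
Since $\sum_sw_{is}^p\lesssim N$, we obtain
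\[
\sum_{i,s}\E\Delta_{is}^p\lesssim(\log N)^p\big[MN^{1-p/2}+M^2(K/N^2)^{p/2-1}\big].
\]
For $C_p$ large enough, \eqref{eq:lind} tends to zero uniformly in $\lambda$ and $z$. This proves (i) in the complex case.

\subsection{Real Gaussian innovations}

Write $y_i=R_i^{1/2}g_i$ with $g_i$ real standard normal. Let $P^+$ project onto the $e_k$ with $0<k<N/2$. Then $P^+g_i$ is standard on the range of $P^+$. With independent standard vectors $g_i'$, put $\tilde y_i=R_i^{1/2}(P^+g_i+(I-P^+)g_i')$. These vectors are circular Gaussian with covariances $R_i$, so Theorem~\ref{th:gauss} applies to them.

We have $R_i^{1/2}-\sqrt{s}\,I=(R_i^{1/2}+\sqrt s\,I)^{-1}(R_i-sI)$. Hence Lemma~\ref{le:proj}(c) and (d) give, for $x\in NJ$,
\[
\|P_xR_i^{1/2}(I-P^+)\|_F\lesssim1+\sqrt K\omega .
\]
The difference $y_j^*P_xy_i-\tilde y_j^*P_x\tilde y_i$ is a sum of two bilinear forms in independent Gaussian vectors, with Frobenius norms of this order. By \eqref{eq:HW} below and a union bound, all the $Q_\alpha$ change by $O_P((K^{-1/2}+\omega)\log N)=O_P(N^{-c})$. This completes the proof of (i).

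\subsection{Optimality of the exponent}

Let $y_{m,n}=\epsilon_{m,n}$ be i.i.d.\ with unit variance, with a uniform independent sign or phase, and with $\Prob(|\epsilon|>z)\asymp z^{-p}(\log z)^{-2}$ for large $z$. The $p$-th moment is finite. Keep only $M_0=\lceil(N/\sqrt B)^{p/2-1}(\log N)^{p+3}\rceil$ series. Lemma~\ref{le:denom} applies to them.

Call an entry large if its modulus exceeds $z=(N/\sqrt K)^{1/2}\log N$. Split the series into two halves, and take $2K$ disjoint time blocks of length $\lfloor N/(2K)\rfloor$. A given half has a large entry in a given block with probability of order $K^{-1/2}\log N$. So, with probability tending to one, some block contains large entries $\epsilon_{is}$ and $\epsilon_{js'}$ from different halves.

Fix $x\in N(\Scal\cap J)$. Since $|s-s'|\le N/(2K)$, we have $|(P_x)_{s's}|\ge2K/(\pi N)$. The corresponding term of $y_j^*P_xy_i$ therefore has modulus at least $\frac2\pi\sqrt K(\log N)^2$. For one of the four choices of signs of the two entries, $|y_j^*P_xy_i|$ is at least as large as this term. Given all the moduli, these choices are equally likely. Hence $K\max_{i<j}|\hat c_{ij}(x)|^2\ge c(\log N)^4$ with probability at least $1/4-o(1)$. As $u_N=O(\log N)$, part (ii) follows. \qed

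\appendix

\section{Proof of Lemma \ref{le:proj} and Gaussian preliminaries}\label{ap:prelim}

\begin{proof}[Proof of Lemma \ref{le:proj}]
Let $F(z)=|e_0^*e_z|^2=\sin^2(\pi z)/(N^2\sin^2(\pi z/N))$. For $|z|\le N/2$,
\[
\frac{\sin^2\pi z}{\pi^2z^2}\le F(z)\le\frac{\sin^2\pi z}{4z^2},\qquad F(z)=\sin^2(\pi z)\Big(\frac1{\pi^2z^2}+O(N^{-2})\Big).
\]
Summing the upper bound gives (c). For a window $Q$ of $m$ consecutive indices, counting the pairs of indices inside and outside the window gives
\[
\|Q_\tau-Q\|_F^2=2\tr(Q^\perp Q_\tau)=2\sum_{-N/2<k\le N/2}\min(|k|,m)F(k-\tau).
\]
This yields (b), the expansion of $\kappa(f)^2$, and $\kappa(l)^2=2\min(|l|,K)$. The upper bound in (a) follows from $\kappa(\tau)\le\kappa(l)+\kappa(f)$.

For the lower bound, the term $k=l$ contributes at least $\min(|l|,K)/C$. The terms $|l|<k\le K$ contribute at least $C^{-1}f^2\log(K/(1+|l|))$, and $\log(1+|l|)\le|l|$. The operator bound holds because $P_{x+f}=UP_xU^*$ with $U$ diagonal, unitary and $\|U-I\|\le2\pi|f|$.

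Finally, the $n$-th entry of $(R_m-s_m(x')I)e_{x'}$ has modulus at most $N^{-1/2}\sum_{k\notin[n-N,n-1]}|r_m(k)|$. By Assumption~\ref{as:memory}, the squares of these bounds sum to $O(1/N)$. Since $s_m$ is uniformly Lipschitz in $\nu$, (d) follows.
\end{proof}

We repeatedly use the Hanson--Wright inequality \cite{RV} in the following form. If $g,g'$ are independent centered Gaussian vectors whose real covariance matrices have bounded norm, and $D$ is deterministic, then
\begin{equation}\label{eq:HW}
\Prob\big(|g^*Dg-\E g^*Dg|+|g^*Dg'|>z\|D\|_F\big)\le Ce^{-z/C}.
\end{equation}

We also need the conditional law of a pair given its coherence. Let $P=P_x$. Suppose that $PX$, $PY$, $P^\perp X$, $P^\perp Y$ are independent circular Gaussian vectors, the first two being standard on the range of $P$. Put $\hat X=PX/|PX|$ and $c=|\hat X^*Y|/|PY|$. By unitary invariance, $c^2$ has the Beta$(1,B)$ law. Therefore
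\begin{equation}\label{eq:exp}
-B\log(1-c^2)\text{ is standard exponential, independent of }X,\text{ and independent of }Y.
\end{equation}
Our statistics are unchanged when $Y$ is multiplied by a phase, so we may take $\hat X^*Y\ge0$. Given $c$, we can then write
\begin{equation}\label{eq:palm}
PY=c|a|\hat X+\alpha(a-\zeta\hat X),\qquad\zeta=\hat X^*a,\qquad\alpha=\sqrt{1-c^2}\,\frac{|a|}{|a-\zeta\hat X|},
\end{equation}
where $a$ is standard on the range of $P$ and independent of $(X,P^\perp Y)$. The direction of $a-\zeta\hat X$ is uniform among the directions in that range orthogonal to $\hat X$, and it is independent of $|a|$.

\section{Proof of Proposition \ref{pr:white}}\label{ap:white}

Fix $x$ and the pair, which we label $(1,2)$, and put $P=P_x$. Let $\Gamma_k=R_k^{1/2}/\lambda_k$ with $\lambda_k=\tr(PR_k^{1/2})/K$. The coherence is that of $X=\Gamma_1g_1$ and $Y=\Gamma_2g_2$. Lemma~\ref{le:proj}(d) gives $\|(R_k^{1/2}-\sqrt{s_k(x)}I)P_{x+\tau}\|_F\lesssim\sqrt K\omega$ for $|\tau|\le K$. In particular $|\lambda_k-\sqrt{s_k(x)}|\lesssim\omega$, so
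\[
\|(\Gamma_k-I)P_{x+\tau}\|_F\lesssim\sqrt K\omega,\qquad\tr(P(\Gamma_k-I))=0 .
\]
The second identity removes the first-order terms from the traces of $F_{kl}=\Gamma_kP\Gamma_l-P$:
\begin{equation}\label{eq:F}
\|F_{kl}\|_F\lesssim\sqrt K\omega,\qquad|\tr F_{kk}|+|\tr(F_{12}P)|\lesssim K\omega^2 .
\end{equation}

We condition on the modulus $c$ of the coherence of $(g_1,g_2)$ at $x$. By \eqref{eq:palm}, $Pg_2=\beta Pg_1+\alpha a$ with $\beta=(c|a|-\alpha\zeta)/|Pg_1|=c+O_q(K^{-1/2})$. For any matrix $D$ we have $|\tr(DP)|\le\sqrt K\|D\|_F$, and so
\begin{equation}\label{eq:bil}
g_1^*Dg_2=\beta g_1^*DPg_1+\alpha g_1^*Da+g_1^*DP^\perp g_2=c\tr(DP)+O_q(\|D\|_F).
\end{equation}
Put $Z^\circ=\sqrt Kc$ and $Z(\cdot)=\sqrt K|\hat c_{12}(\cdot)|$. Since $u=o(K)$, the map $T\mapsto\sqrt{K(1-e^{-T/B})}$ has derivative at least $1/(3\sqrt u)$ on $(0,u+2]$.

\paragraph{One frequency.}
Outside an event of conditional probability $Ce^{-K/C}$, the squared norms of $Pg_1$, $a$, $a-\zeta\hat g_1$, $PX$ and $PY$ lie in $[K/C,CK]$, where $\hat g_1=Pg_1/|Pg_1|$. Then $\alpha\lesssim1$ and $|\beta|\lesssim c+|\zeta|/\sqrt K$. The first equality in \eqref{eq:bil}, with \eqref{eq:F} and \eqref{eq:HW}, gives
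\[
|g_1^*F_{12}g_2|\lesssim cK\omega^2+\sqrt K\omega W,\qquad|g_k^*F_{kk}g_k|\lesssim K\omega^2+\sqrt K\omega W,
\]
where $W\ge1$ and $\Prob(W>z\mid c)\le Ce^{-z/C}$. These forms are the differences between the numerators, and between the squared norms, in the two coherences. Hence
\[
|Z(x)-Z^\circ|\lesssim\omega^2Z^\circ+\omega W .
\]
Let $\varrho=\sqrt u\,\omega$, which tends to zero. It follows that
\begin{align}
\Prob(T(x)>u\mid T^\circ(x)=u-s)&\lesssim e^{-s/(C\varrho)}+e^{-K/C},&&0\le s\le u,\label{eq:low}\\
\Prob(T(x)\le u\mid T^\circ(x)=u+s)&\lesssim e^{-\min(s,1)/(C\varrho)}+e^{-K/C},&&s\ge0.\notag
\end{align}
We integrate against the exponential law of $T^\circ(x)$ and use $u=o(K)$. The symmetric difference has probability $o(e^{-u})$.

\paragraph{Increments.}
Let $\delta(\tau)\le1$, so that $|\tau|\le K$ and $\rho\kappa\le1$, where $\kappa=\kappa(\tau)$. Put $P'=P_{x+\tau}$ and $D=P'-P$. Then $\tr(DP)=-\kappa^2/2$, $\tr D=0$ and $D=P'D+DP$. Consequently
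\[
|\tr(\Gamma_1D\Gamma_2P)|\lesssim\kappa^2+\sqrt K\omega\kappa,\qquad|\tr(\Gamma_k^2D)|=|\tr((\Gamma_k^2-I)D)|\lesssim\sqrt K\omega\kappa .
\]
Put $Z^*=1+Z^\circ/\sqrt u$. We have $c\kappa\lesssim Z^*$ and $c\sqrt K\omega\lesssim Z^*$. By \eqref{eq:bil} and \eqref{eq:HW}, conditionally on $c$,
\begin{gather*}
X^*DY=O_q(\kappa Z^*),\qquad |X^*DX|+|Y^*DY|=O_q\big(\kappa(1+\sqrt K\omega)\big),\\
\hat c_{12}(x)=O_q(c+K^{-1/2}).
\end{gather*}
By \eqref{eq:exp}, each series has its unconditional law, so the inverse squared norms of $PX,PY,P'X,P'Y$ are $O_q(1/K)$. Therefore $Z(x+\tau)-Z(x)=O_q(\kappa Z^*/\sqrt K)$.

On the event in \eqref{eq:incr}, this difference has modulus at least $\eta/(3\sqrt u)$. Also $u\kappa^2/K\lesssim\delta(\tau)$. The conditional Cauchy--Schwarz and Markov inequalities bound the probability in \eqref{eq:incr} by
\[
C\delta(\tau)^4\eta^{-8}\,\E\big[(Z^*)^8\,\Prob(T(x)>u\mid c)^{1/2}\big].
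\]
The expectation is $O(e^{-u})$, by \eqref{eq:low} and $(Z^\circ)^2\le2T^\circ(x)$. \qed

\section{Proof of Proposition \ref{pr:local}}\label{ap:local}

\subsection{Change of measure and proof of (b)}

Consider two centered circular Gaussian laws with covariances $\Sigma_0,\Sigma_1$. Let $\lambda_k$ be the eigenvalues of $\Sigma_0^{-1}\Sigma_1-I$, and suppose that $\sum\lambda_k^2\le1/100$. The density $\ell$ of the second law with respect to the first satisfies
\begin{equation}\label{eq:LR}
\E_0\ell^q=\prod_k\frac{(1+\lambda_k)^{1-q}}{1-(q-1)\lambda_k}=\exp\Big(O\Big(\sum\lambda_k^2\Big)\Big),\qquad q=2,4 .
\end{equation}

Fix $(i,j,x)$. Put $X=y_i/\sqrt{s_i(x)}$, $Y=y_j/\sqrt{s_j(x)}$ and $P=P_x$. Let $\Pi$ project onto the $e_{x+k}$ with $|k|\le(A+1)K$. Define a reference law $\Prob_0$ by replacing the covariance $R$ of each of $X,Y$ by $\Pi+\Pi^\perp R\Pi^\perp$. If $\rho_0=0$, this changes nothing. If $\rho_0>0$, the change has Frobenius norm $O(\sqrt K\omega)=o(1)$, by Lemma~\ref{le:proj}(d). So the densities $\ell_1(X),\ell_2(Y)$ are bounded in $L^4(\Prob_0)$ and tend to $1$ in $L^2(\Prob_0)$.

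Under $\Prob_0$, \eqref{eq:exp} shows that conditioning on $T(x)>v$ changes neither the law of $X$ nor that of $Y$. By the Cauchy--Schwarz inequality, every event $E\subset\{T(x)>v\}$ satisfies
\begin{equation}\label{eq:transfer}
|\Prob(E)-\Prob_0(E)|=o(e^{-v}),\qquad\Prob(E)\lesssim e^{-v}\,\Prob_0(E\mid T(x)>v)^{1/2}.
\end{equation}
In particular $\Prob(T(x)>u)\sim e^{-u}$.

We now prove (b). Disjoint pairs are independent. For pairs with one common series, let $\phi(X)=\Prob(T(x)>u\mid X)=\E_0[\ell_2\mathbf 1_{T(x)>u}\mid X]$. By H\"older's inequality and \eqref{eq:exp},
\[
\E_0\phi^4\le e^{-3u}\E_0[\ell_2^4\mathbf 1_{T(x)>u}]\lesssim e^{-4u},\qquad\text{so}\qquad\E\phi^2=\E_0[\ell_1\phi^2]\lesssim e^{-2u}.
\]
Conditioning on the common series and applying the Cauchy--Schwarz inequality gives the claim.

Finally, consider one pair at two frequencies more than $AK$ apart. For each series, normalize the $2K$ Fourier coefficients in the two windows by $\sqrt{s_m(x)}$ and $\sqrt{s_m(x')}$. By Lemma~\ref{le:proj}(c) and (d), their covariance is within $C/A+o(1)$ of the identity in Frobenius norm. We fix $A$ large enough for \eqref{eq:LR} to apply. If the covariance were the identity, the joint exceedance would have probability $e^{-2u}$ and would be independent of each series separately. The Cauchy--Schwarz inequality again gives the bound $Ce^{-2u}$.

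\subsection{Expansion around an exceedance and proof of (a)}

From now on we work under $\Prob_0(\,\cdot\mid T(x)>u)$. Then $T(x)=u+\mathcal E$ with $\mathcal E$ standard exponential. So $1-c^2=\rp^2e^{-\mathcal E/B}$ and $c=\rho+O_q(1/(K\rho))$.

We use \eqref{eq:palm} and the independent Gaussian vectors
\[
a_1=PX,\qquad a_2=a,\qquad a_3=P^\perp X,\qquad a_4=P^\perp Y .
\]
Put $b=c|a_2|/|a_1|$ and $r=Y-bX$, so that $X^*Pr=0$. Put also $r^\circ=\rp a_2+a_4-\rho a_3$. Since $\alpha=\rp(1+O_q(1/K))$, we have
\begin{equation}\label{eq:r}
r=r^\circ+\rp(z_1a_1+z_2a_2)+z_3a_3,\qquad b=\rho-z_3,
\end{equation}
with scalars $z_1,z_2,z_3=O_q(K^{-1/2})$.

For $|\tau|\le AK$, put $P'=P_{x+\tau}$, $D=P'-P$, $\kappa=\kappa(\tau)$ and $\delta=\delta(\tau)$. Let $Q'$ project onto the orthogonal complement of $P'X$ in the range of $P'$. Then $Q'X=0$, and up to a constant factor the statistic $V_{ij}(x+\tau)$ equals
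\[
V(\tau)=|P'Y|^2-|Q'r|^2/\rp^2 .
\]
In particular $V(0)=|PY|^2(1-e^{-\mathcal E/B})=O_q(1)$. Using $Y=bX+r$ and $\rp^{-2}-1=\mu^2$, we get
\begin{equation}\label{eq:V}
V(\tau)-V(0)=b^2X^*DX+2b\Re X^*Dr-\mu^2r^*Dr+\frac{|X^*Dr|^2}{\rp^2|P'X|^2}.
\end{equation}

The blocks $-PDP$ and $P^\perp DP^\perp$ are nonnegative with trace $\kappa^2/2$. Therefore $a_k^*Da_l=O_q(\kappa^2)$ if $k,l$ both lie in $\{1,2\}$ or both lie in $\{3,4\}$. By \eqref{eq:HW}, $a_k^*Da_l=O_q(\kappa)$ whenever $k\ne l$. Together with \eqref{eq:r}, this gives $X^*DX=O_q(\kappa+\kappa^2)$ and
\begin{align*}
X^*Dr^\circ&=O_q(\kappa+\rho\kappa^2),&X^*D(r-r^\circ)&=O_q\big((\kappa+\kappa^2)/\sqrt K\big),\\
r^{\circ*}Dr^\circ&=O_q(\kappa^2+\rp\kappa),&r^*Dr-r^{\circ*}Dr^\circ&=O_q\big((\kappa^2+\rp\kappa)/\sqrt K\big).
\end{align*}
The last term of \eqref{eq:V} is therefore $O_q((\delta+\delta^2)/(K\rho^2))$. Define
\[
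\Xi[D]=\rho^2X^*DX+2\rho\Re X^*Dr^\circ-\mu^2r^{\circ*}Dr^\circ .
\]
We have shown that
\begin{equation}\label{eq:Xi}
\Xi[D]=O_q(\sqrt\delta+\delta),\qquad V(\tau)-V(0)=\Xi[D]+O_q\Big(\frac{\sqrt\delta+\delta^2}{\sqrt{K\rho^2}}\Big).
\end{equation}

To prove \eqref{eq:incr}, apply this at the level $v$ in place of $u$, which changes $\delta$ by a bounded factor. On the event in \eqref{eq:incr}, $V(\tau)\le0$ and $V(0)\ge\eta|PY|^2/(2B)$. By \eqref{eq:Xi}, its conditional probability is $O(\delta^8\eta^{-16})$. The second bound in \eqref{eq:transfer} completes the proof of (a).

\subsection{Decay of the probability of a second exceedance}

We claim that, for $|\tau|\le AK$,
\begin{equation}\label{eq:decay}
\mathsf p(\tau):=\Prob_0\big(T(x+\tau)>u\mid T(x)>u\big)\lesssim(1+\delta)^{-3/4}(1+\rho^2\kappa^2)^{-2}.
\end{equation}

\paragraph{First bound.}
Lemma~\ref{le:proj}(c) gives $\|P'\Pi^\perp\|_F\lesssim|f|\lesssim\kappa$. Hence $X^*DX$ and $Y^*DY$ have means $O(\kappa)$, and both are $O_q(\kappa)$. Next, $a_1^*Da_1=-\kappa^2/2+O_q(\kappa)$ and $\kappa^2\le2K$. Expanding $Y=bX+r$ with \eqref{eq:r}, we get $X^*DY=-\rho\kappa^2/2+O_q(\kappa)$. It follows that
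\[
\frac{X^*P'Y}{|P'X||P'Y|}=\rho\Big(1-\frac{\kappa^2}{2K}\Big)+O_q\Big(\frac{\kappa+1/\rho}K\Big).
\]
An exceedance requires the modulus of this ratio to exceed $\rho$. By Markov's inequality,
\begin{equation}\label{eq:decay1}
\mathsf p(\tau)\lesssim(1+\rho^2\kappa^2)^{-18}.
\end{equation}
This proves \eqref{eq:decay} when $\rho\le1/2$, because then $\delta\asymp\rho^2\kappa^2$.

\paragraph{Second bound.}
Put $w=Q'P^\perp r$. The event $V(\tau)>0$ reads
\[
|Q'Pr+w|^2<|Pr|^2+\rp^2\big(V(0)+Y^*DY\big).
\]
We have $|Pr|\le\rp|a_2|$. Given $(X,a_4,c,|a_2|)$, the vector $w$ is fixed, and $Pr/|Pr|$ is uniform on the sphere of a subspace of dimension $B$ of the range of $P$. Since $\tr(P(I-Q'))\le1+\kappa^2/2$, this gives
\[
|Pr|^2-|Q'Pr|^2=\rp^2O_q(1+\kappa^2),\qquad|(Pr)^*w|=\rp|w|\,O_q(1).
\]
So $V(\tau)>0$ implies $|w|^2\le\rp^2(1+\kappa^2)W$ for a variable $W=O_q(1)$.

Given $X$ and $PY$, the vector $w$ is Gaussian with covariance $\Sigma\ge Q'P^\perp Q'/C$. Whatever its mean,
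\[
\Prob(|w|^2\le z\mid X,PY)\le e\,\E[e^{-|w|^2/z}\mid X,PY]\le\frac e{\det(I+\Sigma/z)}\lesssim\frac z{\tr(Q'P^\perp)}.
\]
Let $(\lambda_k,v_k)$ be the eigenpairs of $P'P^\perp P'$ on the range of $P'$. Then $\sum\lambda_k=\kappa^2/2$ and
\[
\tr(Q'P^\perp)=\sum_k\lambda_k\frac{|P'X|^2-|v_k^*X|^2}{|P'X|^2}.
\]
Each numerator is the squared norm of a Gaussian vector of dimension $B$ with covariance at least $I/C$. The inverse of each fraction therefore has bounded mean. By Jensen's inequality, $\E[1/\tr(Q'P^\perp)]\lesssim\kappa^{-2}$.

For $\delta\ge1$ we distinguish whether $W>\delta^{1/10}$, and we use $\rp^2/\kappa^2\le1/\delta$. This gives
\begin{equation}\label{eq:decay2}
\mathsf p(\tau)\lesssim(1+\kappa^2)(1+\delta)^{-9/10}.
\end{equation}
For $\rho>1/2$, the geometric mean of \eqref{eq:decay1} and \eqref{eq:decay2} with weights $1/6$ and $5/6$ proves \eqref{eq:decay}.

\subsection{The local limit}

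By \eqref{eq:transfer}, part (c) reduces to finding the limit of the conditional probability that $V(\tau)<V(0)$ for all neighbours $x+\tau\in\Ncal$, $0<|\tau|\le AK$. A neighbour with $V(\tau)\ge V(0)$ is itself an exceedance. For $\Scal=\Gcal$ there are at most $2A$ neighbours, each with $\rho^2\kappa^2=2K\rho^2\to\infty$. By \eqref{eq:decay} the limit is $1$, which proves (c) in that case.

For the other sets, the neighbours are indexed by integers $(k,m)$ with $-h/2<m\le h/2$. They are given by $\tau=l+f$ with $f=m/h$, where $l=k$ if $d=1$, and $|l-dk|\le1$ if $d\to\infty$. If $h\ge2$, then $\eps/2\le\sigma/h\le\eps$. By Lemma~\ref{le:proj}(a) and \eqref{eq:decay},
\[
\mathsf p(\tau)\le C_\eps(1+|m|)^{-3/2}(1+|k|)^{-2}.
\]
This bound is summable. If $\rho_0=1$, then also $\mathsf p(\tau)\to0$ for $k\ne0$, because $\delta\to\infty$. We may therefore restrict $(k,m)$ to a fixed finite box, with $k=0$ if $\rho_0=1$, and let the box grow afterwards. On such a box $\delta$ is bounded, so by \eqref{eq:Xi} we may replace $V(\tau)-V(0)$ by $\Xi[D_\tau]$, where $D_\tau=P_{x+\tau}-P$.

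We may also take $a_3,a_4$ to be standard on the range of $P^\perp$. This is already so if $\rho_0=0$. If $\rho_0>0$, only their components in the range of $\Pi^\perp$ have to be changed. As $\|P'\Pi^\perp\|_F\lesssim|f|\lesssim\kappa/\sqrt{\log K}$, this changes $\Xi[D_\tau]$ by $O_q(\mu|f|+\mu^2\kappa|f|)=o(1)$.

Put $Y^\circ=\rho X+r^\circ$. The vectors $X_\pm=(X\pm Y^\circ)/\sqrt2$ are then independent, with covariances $I\pm\rho P$, and
\begin{equation}\label{eq:diag}
\Xi[D]=\frac\rho{1+\rho}X_+^*DX_+-\frac\rho{1-\rho}X_-^*DX_- .
\end{equation}
Thus $\Xi[D]=g^*\Acal(D)g$ for a standard vector $g\in\mathbb C^{2N}$ and a Hermitian matrix $\Acal(D)$ that is linear in $D$. If $\tr D=0$, then $\E\Xi[D]=2\mu^2\tr(PD)$. Joint cumulants of such forms are sums of traces of products of the matrices. When the Frobenius norms are bounded, a cumulant of order at least three tends to zero as soon as one of its matrices tends to zero in operator norm.

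\paragraph{Integer shifts.}
A shift by one index adds one Fourier coefficient to the window and removes another. By \eqref{eq:diag}, $(\Xi[D_l])_{|l|\le B/2}$ consists of two independent random walks, one in each direction. Their step is
\begin{equation}\label{eq:step}
\frac\rho{1+\rho}E_1-\frac\rho{1-\rho}E_2-\rho E_3+\rho E_4,
\end{equation}
with $E_1,\dots,E_4$ independent standard exponentials. If $0<\rho_0<1$, the limit is the same walk at $\rho_0$. If $\rho_0=0$, the step has mean $\sim-2\rho^2$ and variance $\sim4\rho^2$. The walk sampled at $l=dk+O(1)$ then converges to a Gaussian walk with step $N(-2\eps,4\eps)$.

\paragraph{Fractional shifts.}
We claim that, for $f,f'$ in the box,
\begin{equation}\label{eq:frac}
\|\Acal(D_f)\|\to0,\qquad\tr(\Acal(D_f)\Acal(D_{f'}))=2\mu^2\tr(D_fD_{f'})+o(1).
\end{equation}
If $\rho_0=0$, this holds because $\Acal(D)=\rho\,\mathrm{diag}(D,-D)$ up to an error of Frobenius norm $O(\rho^2\|D\|_F)$.

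If $\rho_0>0$, then $\mu^2f^2\lesssim1/\log K$. The blocks $PD_fP=-PD_f^2P$ and $P^\perp D_fP^\perp=P^\perp D_f^2P^\perp$ have norm $O(f^2)$ and trace $O(\kappa^2)$. Their contribution to $\|\Acal(D_f)\|_F^2$ is $O(\mu^4f^2\kappa^2)=o(1)$. The off-diagonal blocks have norm $O(|f|)$. They enter with the two factors $\rho/\sqrt{1\pm\rho}$, whose squares sum to $2\mu^2$. This proves \eqref{eq:frac}.

Hence the $\Xi[D_f]$ are asymptotically Gaussian, with means $-\delta(f)$ and covariances $\delta(f)+\delta(f')-\delta(f-f')$. By Lemma~\ref{le:proj}(a), $\delta(z)=2\sigma^2\sin^2(\pi z)+o(1)$ at each of these arguments. Let $G_1,G_2$ be independent $N(0,1)$ variables. Comparing means and covariances identifies the limit.
\begin{itemize}
\item If $\sigma_0<\infty$, then $h$ is bounded, and we may take it constant. The limit is $\sigma_0\Re[(\sigma_0+G_1+\ii G_2)(e^{2\ii\pi f}-1)]$. For $h\ge2$ it is negative at all $f\ne0$ with probability $\varpi=\Prob(|\arg(\sigma_0+G_1+\ii G_2)|<\pi/h)$.
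\item If $\sigma_0=\infty$ and $\Scal=[0,1]$, then $\sigma/h\to\eps$. The limit at $f=m/h$ is $2\pi\eps mG_2-2\pi^2\eps^2m^2$. It is negative at all $m\ne0$ with probability $\varpi=\Prob(|G_2|<\pi\eps)$.
\end{itemize}
When $h=1$ we put $\varpi=1$.

\paragraph{Combining the two directions.}
Here $\rho_0<1$. Write $D_l=Q^+-Q^-$, where $Q^+$ and $Q^-$ project onto the $|l|$ added and the $|l|$ removed vectors. Then
\[
D_{l+f}=D_l+D_f+D'_f,\qquad D'_f=(Q^+_f-Q^+)-(Q^-_f-Q^-).
\]
Since $Q^+P=0$ and $Q^-\le P$, Lemma~\ref{le:proj}(b) gives
\[
\|D'_f\|_F^2+|\tr(PD'_f)|\lesssim f^2\log(2+|l|).
\]
Moreover $\rho^2f^2\log(2+|l|)\to0$. Indeed, $|l|\lesssim\rho^{-2}$ if $\rho_0=0$, while $f\to0$ and $l$ is bounded otherwise. So the mean and the variance of $\Xi[D'_f]$ tend to zero.

The covariance of $\Xi[D_l]$ and $\Xi[D_f]$ also tends to zero. If $\rho_0=0$, it equals $2\rho^2\tr(D_lD_f)+o(1)$, and $\tr(D_lD_f)=\tr(PD'_{-f})$. If $\rho_0>0$, then $\Acal(D_l)$ has bounded rank and norm, and \eqref{eq:frac} applies. All mixed cumulants therefore vanish in the limit, and the two families are asymptotically independent.

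The limit field is thus the sum of a field in $k$ and an independent field in $m$, both zero at the origin. It is negative away from the origin exactly when both summands are. We conclude that
\begin{equation}\label{eq:product}
e^u\,\E I_{ij}(x)\to\vartheta\,\varpi,\qquad\vartheta=\Prob(S_k<0\text{ for all }k\ge1)^2,
\end{equation}
where $(S_k)$ is the limiting walk, and $\vartheta=1$ if $\rho_0=1$. The argument applies along any sequence of pairs and frequencies, so the convergence is uniform.

\subsection{The constants and proof of (c)}

We use the Sparre Andersen identity \cite[Section XII.7]{Fe}. For a walk with a continuous step law, it states that
\[
\Prob(S_k<0\text{ for all }k\ge1)=\exp\Big(-\sum_{k\ge1}\frac{\Prob(S_k>0)}k\Big).
\]

Suppose first that $0<\rho_0<1$, and write $\rho$ for $\rho_0$. The step \eqref{eq:step} has Laplace transform
\[
\phi(\lambda)=\frac{1-\rho^2}{(1-\rho^2(1-\lambda)^2)(1-\rho^2\lambda^2)},\qquad\phi(1/2)<1 .
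\]
With $\lambda_+=\frac12(1+\sqrt{1+8/\rho^2})$, a direct computation gives
\[
1-\phi(\lambda)=\chi(\lambda)\chi(1-\lambda),\qquad\chi(\lambda)=\frac{(\lambda-1)(\lambda-\lambda_+)}{(\lambda-1/\rho)(\lambda-1-1/\rho)}.
\]
On the line $\Re\lambda=1/2$, expanding $\log(1-\phi)$ also gives $1-\phi=\chi_+\chi_-$, where
\[
\chi_\pm(\lambda)=\exp\Big(-\sum_{k\ge1}\frac1k\E[e^{\lambda S_k};\pm S_k>0]\Big).
\]
The functions $\chi_+$ and $\chi$ are analytic, bounded and bounded away from zero for $\Re\lambda\le1/2$, and both tend to $1$ as $\lambda\to-\infty$. The functions $\chi_-$ and $\chi(1-\cdot)$ are analytic, bounded and bounded away from zero for $\Re\lambda\ge1/2$. So $\chi_+/\chi$ extends to a bounded entire function, and $\chi_+=\chi$ by Liouville's theorem. Therefore
\[
\vartheta=\chi(0)^2=\Big(\frac{\lambda_+\rho^2}{1+\rho}\Big)^2=\theta(\rho_0).
\]
The identity $\vartheta=\theta(\rho_0)$ also holds for $\rho_0=1$, since $\theta(1)=1$.

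If $\rho_0=0$, then $\vartheta=\exp(-2\sum_k\Phi(-\sqrt{k\eps})/k)$. It is classical \cite{S} that $\vartheta\sim2\eps$ as $\eps\to0$. Indeed, $\log\big((1-e^{-2\eps})/\vartheta\big)$ is a Riemann sum for
\[
\int_0^\infty\big(2\Phi(-\sqrt s)-e^{-2s}\big)\frac{ds}s=\E\log G_1^2-\E\log(E_1/2)=0 .
\]
Also $d\,\theta(\rho)\to2\eps$. In all cases, $\vartheta/(d\,\theta(\rho))\to1$ as $N\to\infty$ and then $\eps\to0$.

It remains to check that $h\varpi/H(\sigma)\to1$ in the same sense when $\Scal=[0,1]$. If $\sigma_0=0$, then $h=\varpi=H(0)=1$. If $0<\sigma_0<\infty$, then $h\to\infty$ as $\eps\to0$, and polar coordinates give
\[
h\varpi\to\int_0^\infty se^{-(s-\sigma_0)^2/2}\,ds=H(\sigma_0).
\]
If $\sigma_0=\infty$, then $H(\sigma)\sim\sqrt{2\pi}\sigma$, $h\sim\sigma/\eps$ and $\varpi\sim\sqrt{2\pi}\eps$. Since $|\Ncal|\sim|J|Nh/d$, part (c) follows from \eqref{eq:product}. \qed

\section{Proofs of Lemmas \ref{le:denom} and \ref{le:max}}\label{ap:moments}

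\begin{proof}[Proof of Lemma \ref{le:denom}]
We use Talagrand's inequality in the form given by Klein and Rio \cite{KR}. Let $\xi_s$ be independent centered random vectors with $|\xi_s|\le U$. Put $Z=|\sum\xi_s|$ and $v=\sup_{|z|=1}\sum\E|z^*\xi_s|^2+2U\E Z$. Then
\[
\Prob(|Z-\E Z|\ge t)\le2\exp\big(-t^2/(2v+3Ut)\big).
\]

Write $P_xy_i=\sum_s\epsilon_{is}v_s$. Then $|v_s|\le w_{is}\sqrt{K/N}$, and $\sum_s|z^*v_s|^2\lesssim1$ for unit vectors $z$. By Lemma~\ref{le:proj}(d),
\[
\sum_s|v_s|^2=\tr(P_xR_i)=Ks_i(x)(1+O(\omega)).
\]
Let $\lambda=N^{1/2-c_1}$ with $0<c_1\le\gamma_0$ small. The probability that $w_{is}|\epsilon_{is}|>\lambda$ for some $(i,s)$ is $O(MN\lambda^{-p})=o(1)$. So we may truncate each $\epsilon_{is}$ at $\lambda/w_{is}$.

The truncated variables have means $O((w_{is}/\lambda)^{p-1})$ and variances $1+O(\lambda^{2-p})$. Recentering them moves $P_xy_i$ by $O(\sqrt N\lambda^{1-p})=o(1)$, since $p>2$ and $c_1$ is small.

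Apply the inequality with $U=2\sqrt KN^{-c_1}$ and $v\lesssim KN^{-c_1}$. It gives $\operatorname{Var}Z\lesssim KN^{-c_1}$, and hence $(\E Z)^2=Ks_i(x)(1+O(N^{-c}))$. It also gives $|Z-\E Z|\le\sqrt KN^{-c_1/4}$ outside an event of probability $2\exp(-N^{c_1/2}/C)$. Take a union bound over $i$ and a polynomially fine grid of frequencies. The estimate extends to all $x$ because $\|P_x-P_{x'}\|\le4\pi|x-x'|$ and $\max_i|y_i|^2=O_P(MN)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:max}]
Put $\gamma_s=\max_\alpha|b_{\alpha s}|$ and $m=(\sum\gamma_s^p)^{1/p}$. Split $X_s$ according to whether $\gamma_s|X_s|\le m$, and center both parts. Bernstein's inequality and a union bound give the stated estimate for the bounded parts.

The other parts contribute at most $\sum Y_s+\E\sum Y_s$, where $Y_s=\gamma_s|X_s|\mathbf 1\{\gamma_s|X_s|>m\}$. We have $\sum\E Y_s^p\lesssim m^p$ and $\sum\E Y_s\le m^{1-p}\sum\E Y_s^p\lesssim m$. Rosenthal's inequality for nonnegative variables gives
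\[
\E\Big(\sum Y_s\Big)^p\lesssim\Big(\sum\E Y_s\Big)^p+\sum\E Y_s^p\lesssim m^p .\qedhere
\]
\end{proof}

\end{document}
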